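\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\tp}{\mathfrak{t}}
\newcommand{\ts}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\title{Iteration without Induction:\\ A Finite Equational Theory of Tape Diagrams}
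\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleene-Cartesian tape diagrams govern loops by uniformity, an implication that acts as an induction principle. We replace it by five equations that involve only monotone operations on relations. The resulting theory is finite and purely equational. It derives every relationally valid inclusion $\tp\le\ts$ in which $\tp$ is an arbitrary tape and each loop of $\ts$ overwrites a single value or a guarded tuple. In particular it is complete for the positive calculus of relations with transitive closure, although already regular expressions have no finite equational basis in their own signature. Five constants suffice to turn the theory into an ordinary one-sorted finite basis.
\end{abstract}

\section{Introduction}

The laws of binary relations resist finite description. The equations of regular expressions have no finite basis \cite{Redko,Conway}, and neither have those of composition, intersection and converse \cite{FS}. The positive calculus of relations with transitive closure contains both fragments. Its equational theory is decidable \cite{Nakamura}, but its axiomatisation was left open in the survey of Pous \cite{Pous}. The finitary systems known for fragments with star, such as \cite{Kozen,DP}, rely on induction rules.

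Diagrammatic languages get round obstacles of this kind by adding monoidal products. Tape diagrams have two of them, $\otimes$ for data and $\oplus$ for control, and they give a finite equational theory for the calculus without star \cite{BDS}. Bonchi, Di Giorgio and Di Lavore \cite{BDD} added loops, and showed that the laws of their Kleene-Cartesian rig categories subsume Kleene algebra and Hoare logic. The price is \emph{uniformity}, a pair of implications, so their calculus is no longer a system of rewriting rules. The finite equational treatments of star known to us pay a different price. They hide induction in an order-reversing operation, namely complement \cite{NT} or residuation \cite{Pratt}, or they do not interpret diagrams as relations between states \cite{PZ}.

In this paper we show that tapes need none of these devices: finitely many equations between tapes are enough.

\medskip

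Our first contribution is one equation that, together with a few structural laws, entails all regular identities. What the Conway identities lack is an infinite family of equations, one for each finite automaton, saying that a loop can be run in lockstep with that automaton \cite{Conway,Krob,BE}. In the presence of $\otimes$, the automaton can become an argument of a single equation. However, the statement is true only for \emph{total} transition relations, and totality is not a positive property. We therefore use a family of two-letter automata that simulate all others and whose totality is witnessed by one closed path. The existence of such a path is a positive property, so it can be written on the left of an inequation.

\medskip

Our second and main contribution is a completeness theorem. Call a tape \emph{narrow} if each of its loops overwrites one value or one guarded tuple; it may read arbitrarily many further values. We prove that the equations derive every valid inclusion of an arbitrary tape in a narrow one. An argument by invariants is not available, since no set of valid equations entails uniformity. Instead, Simon's factorisation forests \cite{Simon} reduce the problem to loops with idempotent behaviour, and for these a periodic witness can be read off.

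\medskip

Finally, we transfer the theorem to the one-sorted setting: adding five constants to the positive calculus of relations with transitive closure gives a finitely based conservative extension. We also show that Hoare logic survives the removal of uniformity, and we delimit what equations can do.

Several ingredients come from earlier work. Two-letter automata for the symmetric groups go back to Conway \cite{Conway}, and recoding letters by words to \'Esik \cite{Esik}. The passage from simulations to regular identities follows Bloom and \'Esik \cite{BE} and Kozen \cite{Kozen}. Proposition~\ref{prop:walk} is closely related to the axiomatisation of converse by \'Esik and Bern\'atsky \cite{EB}. Reading the unfoldings of a recursive query as words is the standard route to decidability \cite{Courcelle,BKR,Nakamura}, and projections as constants are due to Tarski and Givant \cite{TG}.

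\paragraph{Structure of the paper.}
Section~\ref{sec:tapes} introduces the equations (Table~\ref{tab:eq}) and states the main result (Theorem~\ref{thm:main}). Section~\ref{sec:automata} derives the regular identities (Proposition~\ref{prop:regular}). Section~\ref{sec:walks} treats computations that move back and forth along a run (Propositions~\ref{prop:walk} and~\ref{prop:steps}), and Section~\ref{sec:complete} completes the proof. Section~\ref{sec:apps} contains the one-sorted basis (Theorem~\ref{thm:onesorted}), the case of hypotheses (Corollary~\ref{cor:hyp}) and two limitations (Propositions~\ref{prop:novariety} and~\ref{prop:notre}). Soundness is checked in the appendix.

\section{Equational Kleene-Cartesian Tapes}\label{sec:tapes}

We first recall the loop-free part of the calculus, and then give the laws for the star. Coherence isomorphisms are suppressed throughout. Composition is written in diagrammatic order, as $f;g$ or simply $fg$.

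\subsection{Tapes without Loops}

An \emph{fb-cb rig category} \cite{BDS} is a poset enriched rig category $(\C,\oplus,0,\otimes,1)$ in which $\oplus$ is a biproduct with idempotent convolution, $\otimes$ makes $\C$ a cartesian bicategory, and the two structures satisfy four coherence equations. This is the trace-free part of the definition of Kleene-Cartesian (kc) rig category in \cite{BDD}. The leading example is $\Rel$, with disjoint union and cartesian product.

Each homset is a distributive lattice $(+,0,\sqcap,\top)$, so an inequation $f\le g$ is the equation $f+g=g$. Every arrow $f$ has a converse $f^\dagger$, and arrows between biproducts are matrices. An arrow $\pi$ is a \emph{map} if $\id\le\pi\pi^\dagger$ and $\pi^\dagger\pi\le\id$. We put
\[
\dom f=\id\sqcap(f;\top)\qquad\text{and}\qquad \ran f=\dom(f^\dagger).
\]

A \emph{monomial} is a $\otimes$-product of sorts, written as a word, and a \emph{polynomial} is a $\oplus$-sum of monomials. A signature consists of sorts and of generators between monomials. \emph{Tapes} are the terms between polynomials built from generators and structural arrows by $;$, $\oplus$, $\otimes$ and a star $(\cdot)^*$ on endomorphisms. An inclusion of tapes is \emph{valid} if it holds in $\Rel$ under every interpretation of the signature, the star being reflexive transitive closure.

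\begin{theorem}[\cite{BDS}]\label{thm:starfree}
A valid inclusion between star-free tapes holds in every fb-cb rig category, under every interpretation.
\end{theorem}

Sorts and generators may be interpreted by arbitrary objects and arrows, so the theorem also applies when starred subterms are treated as generators. We call this \emph{star-free reasoning}. It allows us to write arrows as \emph{formulas}, built from atoms $f(\bar x,\bar y)$ and equalities by finite conjunctions, finite disjunctions and $\exists$. A formula with free variables of type $U$ denotes an arrow $U\to 1$, and we write $\vdash$ for the order. Bending wires identifies arrows $U\to V$ with arrows $UV\to 1$. Every star-free tape between monomials equals a formula, and the usual rules for these connectives are sound.

\subsection{Five Equations for the Star}

A trace for $\oplus$ amounts to a star satisfying the \emph{Conway identities} \cite{CS}:
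\begin{equation}\label{eq:conway}
(f+g)^*=(f^*g)^*f^*\qquad\qquad (fg)^*=\id+f(gf)^*g .
\end{equation}
We put $f^+=ff^*$. The identities give $f^*=\id+ff^*=\id+f^*f$, the sliding law $(fg)^*f=f(gf)^*$, and monotonicity of the star. They also give the \emph{block formula} \cite{BEbook}:
\begin{equation}\label{eq:block}
\text{the first row of }\begin{pmatrix}A&B\\ C&D\end{pmatrix}^{\!*}\text{ is }\begin{pmatrix}E& EBD^*\end{pmatrix},\quad\text{where }E=(A+BD^*C)^* ,
\end{equation}
and symmetrically for the second row. Say that a set $R$ of indices is \emph{closed} for a matrix $M$ if all entries from $R$ to its complement are $0$. By \eqref{eq:block}, the rows of $M^*$ indexed by $R$ then vanish outside $R$, and on $R$ they agree with $(M|_R)^*$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\toprule
(E1) & $\id^*=\id$\\
(E2) & $(\id\otimes a)^*=\id\otimes a^*$\\
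(E3) & $(a^\dagger)^*=(a^*)^\dagger$\\
(E4) & $b;a^*;d\ \le\ b;v;(a;v)^*;d$\qquad where $v=\ran(b;a^*);\dom(a^*;d)$\\
(E5) & $(a+b)^*\otimes\cyc(g,h)\ \le\ (a\otimes g+b\otimes h)^*;(\id\otimes\top)$\\
\midrule
& $\cyc(g,h)=\id\sqcap\theta^+$\qquad where $\theta=(\id\sqcap h);g\ +\ (g\sqcap h)\ +\ (g\sqcap h\sqcap h^\dagger);g$\\
\bottomrule
\end{tabular}
\caption{The equations that replace uniformity. In (E5), $a,b\colon X\to X$ and $g,h\colon Y\to Y$. The variables range over all suitably typed arrows, without side conditions.}\label{tab:eq}
\end{table}

\begin{definition}
An \emph{equational Kleene-Cartesian (ekc) category} is an fb-cb rig category with a star satisfying \eqref{eq:conway} and the laws in Table~\ref{tab:eq}. An inclusion of tapes is \emph{derivable} if it follows from these finitely many equations by equational logic. Equivalently, by the term model, it holds in every ekc category under every interpretation.
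\end{definition}

Law (E4) says that every state on a successful run is reachable from the start and can reach the end. To read (E5) in $\Rel$, observe that $\cyc(g,h)$ holds at $y$ when $y$ lies on a closed $g$-path made of segments of three kinds. In each segment, $h$ fixes the first point, or moves it one place forward, or exchanges it with the next point. Every point of such a path has a $g$-successor and an $h$-successor on the path. Hence any run of $a+b$ can be accompanied from $y$, by a $g$-step at each $a$ and an $h$-step at each $b$.

\begin{proposition}\label{prop:sound}
Every kc rig category is an ekc category. In particular $\Rel$ is one, so derivable inclusions are valid.
\end{proposition}

\subsection{Narrow Tapes}

\begin{definition}
A \emph{guard} $\gamma(\bar z)$ is an existentially quantified conjunction of generators in which any two distinct variables of $\bar z$ occur together in some conjunct. Let $P$ and $Z$ be monomials. A loop $f^*$, with $f\colon PZ\to PZ$, is \emph{narrow} if $f$ has the form $f'\sqcap\kappa$, where
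\[
\kappa(\bar y\bar z,\,\bar y'\bar z')\quad\text{is}\quad \bar y=\bar y'\wedge\gamma(\bar z')
\]
for a guard $\gamma$. A tape is \emph{narrow} if all its loops, including nested ones, are narrow.
\end{definition}

\begin{example}\label{ex:narrow}
If $Z$ is a single sort, the empty conjunction is a guard. If moreover $P=1$, then $\kappa=\top$, so every loop on one sort may be taken to be narrow. Thus all terms of the positive calculus of relations with transitive closure are narrow tapes. So is a loop that moves from edge to edge, or from triangle to triangle, while comparing them with any number of fixed vertices.
\end{example}

\begin{theorem}\label{thm:main}
Let $\tp$ and $\ts$ be tapes of the same type, with $\ts$ narrow. Then $\tp\le\ts$ is valid if and only if it is derivable.
\end{theorem}

The next three sections prove this theorem. In all of them we fix an ekc category $\C$.

\section{Automata and Regular Identities}\label{sec:automata}

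In this section we show that $\C$ satisfies all identities of regular expressions. We start with an observation that needs only \eqref{eq:conway}.

\begin{lemma}\label{lem:map}
If $\pi\colon X\to Y$ is a map and $f\colon Y\to Y$, then $(\pi f\pi^\dagger)^*\le\pi f^*\pi^\dagger$.
\end{lemma}
\begin{proof}
$(\pi f\pi^\dagger)^*\le(\pi f\pi^\dagger)^*\pi\pi^\dagger=\pi(f\pi^\dagger\pi)^*\pi^\dagger\le\pi f^*\pi^\dagger$.
\end{proof}

\subsection{Lifting a Loop to an Automaton}

We identify a finite set $Q$ with the object $\bigoplus_{q\in Q}1$, and a relation on $Q$ with a matrix of entries $0$ and $\id_1$. By Theorem~\ref{thm:starfree}, the star-free operations act on such matrices as they do in $\Rel$. An endomorphism of $X\otimes Q$ is a $Q\times Q$ matrix of endomorphisms of $X$.

\begin{lemma}\label{lem:lift}
Let $a_1,\dots,a_k\colon X\to X$, let $\delta_1,\dots,\delta_k$ be functions on a finite set $Q$, and let $q\in Q$. Then
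\[
\Big(\sum_i a_i\Big)^*\ \le\ \sum_{q'\in Q}\Big(\Big(\sum_i a_i\otimes\delta_i\Big)^*\Big)_{qq'} .
\]
\end{lemma}
\begin{proof}
Let $n=|Q|$, $m=n+2$ and $Y=\mathbb Z/2m$, and identify $Q$ with $\{2,\dots,n+1\}\subseteq Y$. Let $g(y)=y+1$. Let $h$ exchange $0$ and $1$, send $m$ to $m+1$, and fix all other points. The relation $\theta$ of Table~\ref{tab:eq} contains the pair $(0,2)$ and all pairs $(y,y+1)$ with $y\notin\{0,1\}$. Since $\theta^{2m-1}\le\theta^+$, the entry $\cyc(g,h)_{qq}$ is $\id_1$.

The function $g^{-j}hg^{j}$ is a product of copies of $g$ and $h$, because $g^{2m}=\id$. It exchanges $j$ and $j+1$, sends $j+m$ to $j+m+1$, and fixes the rest. The sets $Q$ and $Q+m$ are disjoint. So, for suitable $j$, this function restricts on $Q$ to any given adjacent transposition, or to the function that sends a given point to the next one and fixes the others. These functions generate all functions on $Q$. Hence each $\delta_i$ is the restriction to $Q$ of a nonempty product $w_i$ of copies of $g$ and $h$.

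Consider the graph with a centre $o$ and $k$ otherwise disjoint cycles through $o$, where the $i$-th cycle spells $w_i$. Give the first edge of the $i$-th cycle the weight $a_i$, and all other edges the weight $\id_X$. Let $a$ and $b$ be the matrices of weights of the edges labelled $g$ and $h$ respectively. The graph without $o$ is acyclic, so the corresponding block $D$ in \eqref{eq:block} is nilpotent, and $D^*$ is the finite sum of its powers. Therefore
\[
\big((a+b)^*\big)_{oo}=\Big(\sum_i a_i\Big)^*\qquad\text{and}\qquad \big((a\otimes g+b\otimes h)^*\big)_{oo}=\Big(\sum_i a_i\otimes w_i\Big)^* .
\]
Taking in (E5) the entry $(o,o)$, and in it the entry $(q,q)$, gives
\[
\Big(\sum_i a_i\Big)^*\le\sum_{y\in Y}\Big(\Big(\sum_i a_i\otimes w_i\Big)^*\Big)_{qy}.
\]
The set $Q$ is closed for $\sum_i a_i\otimes w_i$, and the restriction of this matrix to $Q$ is $\sum_i a_i\otimes\delta_i$.
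\end{proof}

\subsection{The Value of a Regular Language}

An \emph{alphabet} is a finite directed multigraph whose nodes are labelled by objects of $\C$ and whose edges, the \emph{letters}, are labelled by arrows between these objects. A \emph{word} is a path, and its value $\val w$ is the composite of its labels. A \emph{language} $L\colon U\to V$ is a regular set of words from the node $U$ to the node $V$.

In an \emph{automaton} $\A\colon U\to V$, each state has a node as its type, and transitions respect types. Initial states have type $U$ and final states have type $V$. The transitions form a matrix $M_\A$ on the biproduct of the types of the states. We define $\val\A=I;M_\A^*;F$, where the row $I$ and the column $F$ have entries $\id$ at the initial and final states respectively, and $0$ elsewhere.

A \emph{simulation} from $\A$ to $\B$ is a type-preserving relation $R$ between their states with three properties:
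\begin{itemize}
\item each initial state of $\A$ is related to an initial state of $\B$;
\item if $rRq$ and $r\xrightarrow{c}r'$, then $q\xrightarrow{c}q'$ for some $q'$ with $r'Rq'$;
\item if $rRq$ and $r$ is final, then $q$ is final.
\end{itemize}
A \emph{backward simulation} is a simulation between the reversed automata.

\begin{lemma}\label{lem:sim}
If there is a simulation or a backward simulation from $\A$ to $\B$, then $\val\A\le\val\B$.
\end{lemma}
\begin{proof}
Let $R$ be a simulation. For each transition $e=(r\xrightarrow{c}r')$ of $\A$, let $a_e$ be the matrix whose only nonzero entry is $\val c$, at $(r,r')$. Then $M_\A=\sum_e a_e$. Choose a function $\delta_e$ on the states of $\B$ such that $rRq$ implies $q\xrightarrow{c}\delta_e(q)$ and $r'R\,\delta_e(q)$.

The set $R$ is closed for $M=\sum_e a_e\otimes\delta_e$. Moreover $M|_R\le\pi M_\B\pi^\dagger$, where the map $\pi$ sends the summand $(r,q)$ identically to the summand $q$. For $rRq$, Lemmas~\ref{lem:lift} and~\ref{lem:map} give
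\[
(M_\A^*)_{rr'}\ \le\sum_{q'\,:\,r'Rq'}\big((M|_R)^*\big)_{(r,q)(r',q')}\ \le\sum_{q'\,:\,r'Rq'}(M_\B^*)_{qq'} .
\]
The conditions on initial and final states now give the claim. For backward simulations, label each reversed letter by the converse arrow. By (E3), the value of a reversed automaton is then the converse of the original value.
\end{proof}

\begin{proposition}\label{prop:regular}
The value of an automaton depends only on its language. The resulting assignment $L\mapsto\val L$ is monotone, extends $w\mapsto\val w$, and preserves finite unions, concatenation and star.
\end{proposition}
\begin{proof}
Suppose that the language of $\A$ is contained in that of $\B$, and let $\D$ be the subset automaton of $\B$. The pairs of states reached by a common word form a simulation from $\A$ to $\D$. Membership of a state in a subset is a backward simulation from $\D$ to $\B$. So $\val\A\le\val\D\le\val\B$, which proves independence and monotonicity.

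For the operations, allow $\varepsilon$-transitions, recorded in a matrix $J$ of zeros and identities. By \eqref{eq:block} and (E1), $J^*$ is the reflexive transitive closure of $J$. Since $(J+M)^*=(J^*M)^*J^*$, the usual elimination of $\varepsilon$-transitions preserves values. The standard automata for a word, a union and a concatenation have the expected values by \eqref{eq:block}. The one for $L^+$ has value $I(M+FI)^*F=(IM^*F)^+$ by \eqref{eq:conway}.
\end{proof}

We record three consequences. By \eqref{eq:block}, taking values commutes with the star of a matrix of languages. By (E3), the value of a reversed language is the converse. By (E2), if $P\otimes L$ arises from $L$ by tensoring each letter with $\id_P$, then $\val{P\otimes L}=\id_P\otimes\val L$.

\section{Two-Way Walks}\label{sec:walks}

A loop on the right of an inclusion need not follow the run on the left in the same direction. It may go back and forth, and each of its steps may inspect the whole run. We deal with these two phenomena in turn.

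\subsection{Moving Back and Forth}

Given an alphabet $\Gamma$, let $\Gamma^\pm$ have, for each letter $c$, a further letter $\bar c$ in the opposite direction, labelled by $\val c^\dagger$. A word $c_1\cdots c_n$ has \emph{positions} $0,\dots,n$. A \emph{walk} in it is a sequence of moves, each going from $p-1$ to $p$ and reading $c_p$, or from $p$ to $p-1$ and reading $\bar c_p$.

We use Simon's theorem in the following form.

\begin{theorem}[\cite{Simon}]\label{thm:simon}
Let $\tau$ be a morphism from a finitely generated free semigroup to a finite semigroup. Let $E^0_\sigma$ be the set of letters with image $\sigma$, and let
\[
E^{k+1}_\sigma=E^k_\sigma\ \cup\bigcup_{\sigma'\sigma''=\sigma}E^k_{\sigma'}E^k_{\sigma''}\ \cup\ (E^k_\sigma)^+ ,
\]
where the last term is present only if $\sigma$ is idempotent. There is $k$ such that $\tau^{-1}(\sigma)=E^k_\sigma$ for all $\sigma$.
\end{theorem}

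\begin{proposition}\label{prop:walk}
Let $L\colon U\to V$ be a language of nonempty words over $\Gamma$, and let $K\colon U\to V$ be a language over $\Gamma^\pm$. Suppose that every word of $L$ has a walk from its first to its last position that reads a word of $K$. Then $\val L\le\val K$.
\end{proposition}
\begin{proof}
Fix an automaton for $K$, and let $B_{qq'}$ be the value of the language of paths from $q$ to $q'$. By Proposition~\ref{prop:regular},
\[
\id\le B_{qq},\qquad B_{qq'}B_{q'q''}\le B_{qq''},\qquad B_{qq}^*=B_{qq}.
\]

Number the two ends of a nonempty word $w$ by $0$ and $1$. Let $\tau_{\alpha\beta}(w)$ be the set of pairs $(q,q')$ such that some walk in $w$ from end $\alpha$ to end $\beta$ reads the label of a path from $q$ to $q'$. The \emph{profile} $\tau(w)$ consists of these four relations, together with the source and target of $w$. These are the crossing tables of Shepherdson \cite{Shep}. Cut a walk in $ww'$ at its visits to the middle position, and let $C$ be the reflexive transitive closure of $\tau_{11}(w)\cup\tau_{00}(w')$. Then
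\begin{equation}\label{eq:profile}
\tau_{01}(ww')=\tau_{01}(w)\,C\,\tau_{01}(w'),\qquad \tau_{00}(ww')=\tau_{00}(w)\cup\tau_{01}(w)\,C\,\tau_{10}(w),
\end{equation}
and symmetrically for the other two relations. So $\tau$ is a morphism to a finite semigroup, once we add a zero for sequences of letters that do not compose.

For a profile $\sigma$, define an arrow $F_\sigma$ by
\[
F_\sigma(x_0,x_1)=\bigwedge_{\alpha,\beta}\ \bigwedge_{(q,q')\in\sigma_{\alpha\beta}}B_{qq'}(x_\alpha,x_\beta).
\]
We claim that
\begin{enumerate}
\item $\val c\le F_{\tau(c)}$ for each letter $c$;
\item $F_\sigma F_{\sigma'}\le F_{\sigma\sigma'}$ for composable profiles;
\item $F_\sigma^+\le F_\sigma$ for idempotent profiles.
\end{enumerate}
For (1), if a walk in $c$ from end $\alpha$ to end $\beta$ reads $u$, then $\val c(x_0,x_1)\vdash\val u(x_\alpha,x_\beta)$. Claim (2) follows from \eqref{eq:profile} and the properties of $B$.

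For (3), write $F=F_\sigma$ and consider the conjuncts one at a time. Those from $\sigma_{00}$ follow from $F^+\le F\top$, and those from $\sigma_{11}$ from $F^+\le\top F$. Now let $(q,q')\in\sigma_{01}$. Put $N=\sigma_{01}C$, where $C$ is the reflexive transitive closure of $\sigma_{11}\cup\sigma_{00}$. By idempotence and \eqref{eq:profile}, $\sigma_{01}=N\sigma_{01}$, and hence $NN=N$. Thus $\sigma_{01}=N^j\sigma_{01}$ for all $j$. For large $j$ a state repeats, so there is a state $r$ with
\[
(q,r)\in N,\qquad (r,r)\in N,\qquad (r,q')\in\sigma_{01}.
\]
Let $d=\dom F$. The formula $F(x,y)\wedge\exists z.\,F(y,z)$ yields $B(y,y)$ for all pairs in $\sigma_{11}\cup\sigma_{00}$. Hence $Fd\le B_{r_1r_2}$ for all $(r_1,r_2)\in N$. Since $F=dF$, sliding gives
\[
F^+=d(Fd)^*F\ \le\ F+Fd\,(Fd)^*F\ \le\ B_{qq'}+B_{qr}B_{rr}^*B_{rq'}\ \le\ B_{qq'} .
\]
The conjuncts from $\sigma_{10}$ are handled by the mirror argument, as $(F^+)^\dagger=(F^\dagger)^+$ by (E3).

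By (1)--(3) and induction on $k$, we have $\val{E^k_\sigma}\le F_\sigma$ for each profile $\sigma$. Theorem~\ref{thm:simon} gives $\val L\le\sum_{\sigma\in\tau(L)}F_\sigma$. By hypothesis, for each such $\sigma$ the relation $\sigma_{01}$ contains a pair $(q,q')$ with $q$ initial and $q'$ final. So $F_\sigma\le B_{qq'}\le\val K$.
\end{proof}

\subsection{Steps that Inspect the Whole Word}

By a \emph{congruence} we mean an equivalence of finite index on words that is compatible with concatenation and relates only words with the same source and target. Its classes are languages.

Fix a congruence, an arrow $f\colon Z\to Z$, and a finite family of \emph{selectors}. A selector $i$ consists of a node $V_i$ and a map $\pi_i\colon V_i\to Z$. A \emph{point} of a word is a pair $(p,i)$, where $p$ is a position at the node $V_i$. Two points $(p,i)$ and $(p',i')$ cut the word into three factors, possibly empty. Let $\lambda,\mu,\rho$ be their classes, from left to right, and put
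\[
e(\lambda,\mu,\rho)=\ran\val\lambda\,;\val\mu\,;\dom\val\rho .
\]
We say that there is a \emph{step} from $(p,i)$ to $(p',i')$ if
\begin{equation}\label{eq:step}
p\le p'\ \text{ and }\ e(\lambda,\mu,\rho)\le\pi_if\pi_{i'}^\dagger,\qquad\text{or}\qquad p\ge p'\ \text{ and }\ e(\lambda,\mu,\rho)^\dagger\le\pi_if\pi_{i'}^\dagger .
\end{equation}

\begin{proposition}\label{prop:steps}
Let $L\colon U\to V$ be a language, and suppose that every $w\in L$ has a sequence of steps from $(0,i_0)$ to $(|w|,i_1)$. Then $\val L\le\pi_{i_0}f^*\pi_{i_1}^\dagger$.
\end{proposition}
\begin{proof}
Refining the congruence preserves steps, so we may assume that $L$ is a union of classes.

We first annotate each position with its context. Consider the automaton whose states are the pairs $(\lambda,\rho)$ of composable classes, with $\lambda$ starting at $U$ and $\rho$ ending at $V$. Its transitions are $(\lambda,[c]\rho)\xrightarrow{c}(\lambda[c],\rho)$. Its initial states are the $([\varepsilon],\rho)$ with $\rho\subseteq L$, and its final states are the $(\lambda,[\varepsilon])$. It accepts $L$. The accepting run on a word is unique, and records at each position the classes of the prefix and of the suffix.

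Words leading from an initial state to $(\lambda,\rho)$ lie in $\lambda$, and words leading from there to a final state lie in $\rho$. Write $I;M^*;F$ for the value of the automaton. Then $\ran(IM^*);\dom(M^*F)$ lies below the diagonal matrix $T$ with entries $\ran\val\lambda;\dom\val\rho$. Extend the alphabet by \emph{tests} $t_{\lambda,\rho}$, which are letters from a node to itself labelled by these entries. By (E4),
\[
\val L\le I\,T(MT)^*F=\val{\hat L}.
\]
Here $\hat L$ consists of the words $\hat w=t_0c_1t_1\cdots c_nt_n$, where $w=c_1\cdots c_n\in L$ and $t_p$ is the test of the state at position $p$.

Next we turn steps into walks. For a class $\mu$, let $\hat\mu$ be the set of words that lie in $\mu$ after erasing tests. An automaton for $\hat\mu$ arises from one for $\mu$ by adding self-loops with labels below $\id$. Since $(\id+M')^*=M'^*$ for every matrix $M'$, we get $\val{\hat\mu}\le\val\mu$. Hence the language
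\[
S(\lambda,\mu,\rho)=t_{\lambda,\mu\rho}\;\bar t_{\lambda,\mu\rho}\;\ \hat\mu\ \;t_{\lambda\mu,\rho}\;\bar t_{\lambda\mu,\rho}
\]
has value at most $e(\lambda,\mu,\rho)$. Let $S_{ii'}$ be the union of the languages $S(\lambda,\mu,\rho)$ for the triples that satisfy the first inclusion in \eqref{eq:step}, and of their reversals for the triples that satisfy the second. Then $\val{S_{ii'}}\le\pi_if\pi_{i'}^\dagger$. The copairing of the $\pi_i$ is a map, so Lemma~\ref{lem:map} gives
\[
\val{(S^*)_{i_0i_1}}\le\pi_{i_0}f^*\pi_{i_1}^\dagger .
\]

Identify position $p$ of $w$ with the position of $\hat w$ just before $t_p$. A step from $(p,i)$ to $(p',i')$ yields a walk in $\hat w$ between these positions that reads a word of $S_{ii'}$. So every word of $\hat L$ has a walk from end to end that reads a word of $(S^*)_{i_0i_1}$ followed by one test. Tests lie below $\id$, and Proposition~\ref{prop:walk} concludes.
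\end{proof}

\section{Completeness}\label{sec:complete}

We now fix an interpretation of the signature in $\C$. The plan is to read the left-hand side of an inclusion as a language, and to argue by induction on the right-hand side.

\subsection{From Tapes to Words}

An \emph{elementary letter} $c\colon U\to V$, between monomials, is a formula $c(\bar u,\bar v)$ that is a conjunction of equalities among the variables $\bar u\bar v$ and of generators applied to variables of $\bar u$. In this section all alphabets consist of elementary letters.

\begin{lemma}\label{lem:normal}
Every tape between monomials equals $\val L$ for a language $L$ that depends only on the tape, and not on $\C$ or on the interpretation.
\end{lemma}
\begin{proof}
We show by induction that all matrix entries of every tape have this form. The entries of a generator or of a structural arrow are finite sums of existentially quantified conjunctions. Each such formula is a composite of two elementary letters, with all its variables on the middle interface. The cases of $;$, $\oplus$ and star follow from Proposition~\ref{prop:regular} and \eqref{eq:block}. For $\otimes$, use $f\otimes g=(f\otimes\id);(\id\otimes g)$, the equation $\id_P\otimes\val L=\val{P\otimes L}$, and the fact that symmetries are elementary letters.
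\end{proof}

A word $w$ determines a finite relational structure $G_w$. A \emph{port} of $w$ is a position together with a wire of the monomial at that position. The vertices of $G_w$ are the ports modulo the equivalence generated by the equalities in the letters. Its facts are given by the generators in the letters.

\begin{lemma}\label{lem:local}
If a tuple of vertices satisfies a guard in $G_w$, then its members all have ports at one common position.
\end{lemma}
\begin{proof}
Equalities link ports at equal or adjacent positions, so the positions of the ports of a vertex form an interval. Two vertices in a common fact have intersecting intervals. Pairwise intersecting intervals have a common point.
\end{proof}

A \emph{narrow formula} is a formula whose atoms are equalities, generators, and narrow loops $f^*$ in which $f$ is again given by a narrow formula. By star-free reasoning, every entry of a narrow tape equals a narrow formula. A product $w_1\cdots w_k$ has $k+1$ \emph{cuts}: its two ends and the positions between consecutive factors.

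\begin{lemma}\label{lem:index}
Fix an alphabet, a narrow formula $\varphi$ and $k\ge1$. There is a congruence with the following property. For each assignment of the free variables of $\varphi$ to wires at the cuts, the truth of $\varphi$ in $G_{w_1\cdots w_k}$ depends only on the classes of $w_1,\dots,w_k$.
\end{lemma}
\begin{proof}
Truth of $\varphi$ at given ports is definable in monadic second-order logic over words, by induction on $\varphi$. Indeed, there are boundedly many ports at each position, and equality of vertices is reachability among ports. For a narrow loop, the part $\bar y$ is constant along a path. By Lemma~\ref{lem:local}, every tuple $\bar z$ after the first is a tuple of ports at a single position. Sets of such tuples are coded by finitely many sets of positions, so reachability among them is definable.

Mark the cuts by fresh symbols. By B\"uchi's theorem \cite{Buchi}, the marked words that satisfy $\varphi$ form a regular language. Intersect the syntactic congruences of these languages over the finitely many assignments, restrict to unmarked words, and refine by source and target.
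\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:main}
Let $L_j\colon U_{j-1}\to U_j$, for $1\le j\le k$, be languages, and let $\bar u_0,\dots,\bar u_k$ be disjoint tuples of variables of types $U_0,\dots,U_k$. Let $\varphi$ be a narrow formula with free variables among them. Suppose that $\varphi$ holds in $G_{w_1\cdots w_k}$ for all $w_j\in L_j$, when $\bar u_0,\dots,\bar u_k$ denote the ports at the cuts. Then, in $\C$,
\begin{equation}\label{eq:chain}
\bigwedge_{j=1}^k\val{L_j}(\bar u_{j-1},\bar u_j)\ \vdash\ \varphi .
\end{equation}
\end{proposition}
\begin{proof}
Call a formula \emph{good} if the proposition holds for all its substitution instances, for all $k$ and all languages. We use two reductions.

\emph{Splitting.} Conjunction distributes over sums, so we may split each $L_j$ into finitely many languages and treat the combinations separately. If some $L_j$ is empty, \eqref{eq:chain} is trivial. Given a congruence, we may therefore assume that each $L_j$ is nonempty and lies in one class. We may also assume that $L_j$ is contained in every language $\lambda\mu$ or $\lambda c\mu$ that it meets, where $\lambda,\mu$ are classes and $c$ is a letter.

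\emph{Carrying the variables.} Let $W$ be the type of $\bar u=\bar u_0\cdots\bar u_k$. Consider the language
\[
L^\circ=m_0\,(W\otimes L_1)\,m_1\cdots m_{k-1}\,(W\otimes L_k)\,m_k\ \colon\ W\to W .
\]
Here $m_0\colon W\to WU_0$, $m_j\colon WU_j\to WU_j$ for $0<j<k$, and $m_k\colon WU_k\to W$ are elementary letters. Each $m_j$ leaves the wires $W$ unchanged, and equates its wires $U_j$ with the part $\bar u_j$ of $W$. The left-hand side of \eqref{eq:chain} entails $\val{L^\circ}(\bar u,\bar u)$. The word of $L^\circ$ built from $w_1,\dots,w_k$ has the same structure as $w_1\cdots w_k$, and it carries the vertices $\bar u$ on its first wires at every position. When we apply Proposition~\ref{prop:steps} to $L^\circ$, the selectors are all lists of wires of the relevant type at a node, with the evident maps.

\medskip
\textsc{Equalities.} Let $\varphi$ be $x=x'$, of sort $A$, and take $f=\id_A$. Call two words equivalent if they are equal, or if both have length at least $2$ and they have the same first letter and the same last letter. Suppose that an equality in the letter $c=c_p$ of a word links two ports. Then there is a step in each direction between them, by the following cases.
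\begin{itemize}
\item If they lie on opposite sides of $c$, then $\mu=\{c\}$ and $e(\lambda,\mu,\rho)\le\val c$.
\item If both lie at position $p-1$, then $\mu=\{\varepsilon\}$ and all words of $\rho$ begin with $c$. So $e(\lambda,\mu,\rho)\le\dom\val c$.
\item If both lie at position $p$, then symmetrically $e(\lambda,\mu,\rho)\le\ran\val c$.
\end{itemize}
In each word of $L^\circ$, the port of $x$ at the first position and the port of $x'$ at the last position denote the same vertex. So they are joined by steps. By Proposition~\ref{prop:steps} and (E1), $\val{L^\circ}(\bar u,\bar u)\vdash x=x'$.

\medskip
\textsc{Conjunctions and disjunctions.} A finite conjunction of good formulas is good. For a finite disjunction, split along a congruence that satisfies Lemma~\ref{lem:index} for every disjunct. One disjunct then holds for all choices of the $w_j$.

\medskip
\textsc{Existential quantifiers.} Let $\varphi$ be $\exists z.\psi$, with $\psi$ good. Split along the congruence for $\psi$ and $k+1$ factors. Choose words $w_j\in L_j$ and a port of a witness for $z$. This port lies at the position between $w'$ and $w''$, for some factorisation $w_j=w'w''$. Let $\lambda$ and $\mu$ be the classes of $w'$ and $w''$, so that $L_j\subseteq\lambda\mu$.

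Replace $L_j$ by the two languages $\lambda,\mu$, and $z$ by the variable of that port at the new cut. By Lemma~\ref{lem:index}, $\psi$ holds for all choices of words, so the new conjunction entails it. Since $\val{L_j}\le\val\lambda;\val\mu$, we obtain \eqref{eq:chain}.

\medskip
\textsc{Generators.} Let $\varphi$ be $R(\bar x)$. Split along the congruence for a conjunction of equalities $\bar x=\bar x'$ and $k+2$ factors, and choose words $w_j\in L_j$. The fact $R(\bar x)$ comes from a conjunct $R(\bar x')$ of a letter $c$, where $w_j=w'cw''$ and $\bar x=\bar x'$ holds in the structure. Let $\lambda$ and $\mu$ be the classes of $w'$ and $w''$, so that $L_j\subseteq\lambda c\mu$. Replace $L_j$ by $\lambda,\{c\},\mu$. The new conjunction entails $\bar x=\bar x'$, because equalities are good. It entails $R(\bar x')$ through its conjunct $\val c$.

\medskip
\textsc{Loops.} We argue by induction on the nesting depth of stars. Let $\varphi$ be $f^*(\bar y\bar x,\bar y'\bar x')$, with $f\colon PZ\to PZ$ narrow. The formula $\chi$ for $\id+f$ has smaller depth, so it is good. Take the congruence of Lemma~\ref{lem:index} for $\chi$ and three factors, over the alphabet of $L^\circ$, and consider steps for the arrow $\id+f$.

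Suppose that $\chi$ holds between two points of a word, which cut it into classes $\lambda,\mu,\rho$. Then it holds between the corresponding points for all words from these classes. Since $\chi$ is good,
\[
\val\lambda(\bar v_0,\bar v_1)\wedge\val\mu(\bar v_1,\bar v_2)\wedge\val\rho(\bar v_2,\bar v_3)\ \vdash\ \chi ,
\]
where $\chi$ is applied to the selected variables of $\bar v_1$ and $\bar v_2$. Quantifying $\bar v_0$ and $\bar v_3$ existentially gives \eqref{eq:step}. So there is a step between the two points.

Now let $w\in L^\circ$. In $G_w$ there is a nonempty $\chi$-path from $\bar y\bar x$ to $\bar y'\bar x'$, whose inner tuples have the form $\bar y\bar z$ with $\bar z$ satisfying the guard. The vertices $\bar y$ have ports at every position. By Lemma~\ref{lem:local}, each inner tuple is therefore given by a point of $w$. Represent the first tuple at the first position and the last tuple at the last position, on the wires $W$. This is a sequence of steps whose end selectors do not depend on $w$. Proposition~\ref{prop:steps} and the equation $(\id+f)^*=f^*$ give $\val{L^\circ}(\bar u,\bar u)\vdash\varphi$.
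\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Derivable inclusions are valid by Proposition~\ref{prop:sound}. Conversely, let $\tp\le\ts$ be valid. Taking entries and bending wires, we may assume that both tapes have type $U\to1$, with $U$ a monomial. Then $\ts$ equals a narrow formula $\varphi$, and $\tp=\val L$ by Lemma~\ref{lem:normal}. Both equations hold in $\C$ and in $\Rel$.

For $w\in L$, interpret the signature in $\Rel$ by $G_w$. The ports at position $0$ satisfy $\val w$, hence $\tp$, hence $\varphi$. Proposition~\ref{prop:main}, with $k=1$, gives $\tp\le\ts$ in $\C$. Since $\C$ and the interpretation were arbitrary, the inclusion is derivable.
\end{proof}

\section{The Calculus of Relations and Hoare Logic}\label{sec:apps}

Let $\mathsf{CR}^*$ be the signature $(;,+,\sqcap,{}^\dagger,{}^*,0,\id,\top)$ of the positive calculus of relations with transitive closure. By Example~\ref{ex:narrow}, Theorem~\ref{thm:main} applies to both directions of any equation between its terms.

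\begin{corollary}\label{cor:cr}
An equation between $\mathsf{CR}^*$-terms holds for all binary relations if and only if it is derivable.
\end{corollary}

\subsection{A One-Sorted Finite Basis}

As usual for categorical axioms, our equations have variables for objects as well as for arrows. The finiteness of the theory does not depend on this feature.

Extend $\mathsf{CR}^*$ by constants $\mathsf p,\mathsf q,\mathsf l,\mathsf r,\mathsf e$. A \emph{standard algebra} consists of all binary relations on an infinite set $D$. In it, $\mathsf p$ and $\mathsf q$ are the components of a bijection $D\to D\times D$, the relations $\mathsf l$ and $\mathsf r$ are injections with disjoint images, and $\mathsf e$ is the identity on one point.

\begin{theorem}\label{thm:onesorted}
There is a finite set $T$ of one-sorted equations, true in all standard algebras, such that an equation between $\mathsf{CR}^*$-terms follows from $T$ if and only if it holds for all binary relations.
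\end{theorem}
\begin{proof}
Let $T_0$ consist of the finitely many equations of a one-object distributive allegory with a top element \cite{FS}, together with
\begin{gather*}
\mathsf p^\dagger\mathsf p+\mathsf q^\dagger\mathsf q\le\id,\qquad \mathsf p^\dagger\mathsf q=\top,\qquad \mathsf p\mathsf p^\dagger\sqcap\mathsf q\mathsf q^\dagger=\id,\\
\mathsf l^\dagger\mathsf l+\mathsf r^\dagger\mathsf r\le\id,\qquad \mathsf l\mathsf l^\dagger=\mathsf r\mathsf r^\dagger=\id,\qquad \mathsf l\mathsf r^\dagger=0,\\
\mathsf e\le\id,\qquad \mathsf e\top\mathsf e\le\mathsf e,\qquad \top\mathsf e\top=\top .
\end{gather*}
For a model $M$ of $T_0$, let $\C_M$ have as objects the elements $u\le\id$, and as arrows $u\to v$ the elements $a=uav$. This is a distributive allegory in which coreflexives split. By the first line, $a$ is tabulated by the object $\id\sqcap\mathsf pa\mathsf q^\dagger$. By the second, $\mathsf l^\dagger u\mathsf l+\mathsf r^\dagger v\mathsf r$ is a coproduct of $u$ and $v$. By the third, $\mathsf e$ is a unit.

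A tabular distributive allegory with a unit and finite coproducts is the category of relations of a coherent category with disjoint coproducts \cite[Chapter~2]{FS}. So $\C_M$ is an fb-cb rig category. Its tensor is $a\otimes b=\mathsf pa\mathsf p^\dagger\sqcap\mathsf qb\mathsf q^\dagger$, and its top arrow $u\to v$ is $u\top v$.

Define the star of $a\colon u\to u$ in $\C_M$ to be $ua^*u$. Write each object variable as $\id\sqcap x$, and each arrow variable $u\to v$ as $uyv$. The two laws \eqref{eq:conway} and (E1)--(E5) for $\C_M$ then become seven equations about $M$. Let $T$ be $T_0$ with these seven added. For a standard algebra, $\C_M$ is the full subcategory of $\Rel$ on the subsets of $D$, so $T$ holds.

If $M$ satisfies $T$, then $\C_M$ is an ekc category, and its endomorphisms of the object $\id$ are the elements of $M$, with the same operations. By Corollary~\ref{cor:cr}, every valid equation holds in $M$, and so it follows from $T$.

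Conversely, suppose that an equation fails on some set, which is then nonempty. Take the disjoint union of infinitely many copies of the counterexample. Terms are preserved by the inclusion of a copy and by the map folding all copies onto one. So the equation fails in a standard algebra, and it does not follow from $T$.
\end{proof}

\subsection{Tests and Hoare Triples}

Completeness extends to the hypotheses used in Kleene algebra with tests and in propositional Hoare logic.

\begin{corollary}\label{cor:hyp}
Let $H$ be a finite set of hypotheses, each of one of two forms: $\top\le R+R'$, for generators $R,R'\colon A\to1$ on a sort $A$; or $\mathfrak r\le0$, for a narrow tape $\mathfrak r$. If $\ts$ is narrow, then $\tp\le\ts$ holds in all relational models of $H$ if and only if it is derivable from $H$.
\end{corollary}
\begin{proof}
Soundness is clear. For the converse, reduce as before to $\tp=\val L$, with $L\colon U\to1$, and $\ts=\varphi$. We may also assume that each $\mathfrak r$ is a formula. In each letter, add for every input wire and every applicable hypothesis of the first form one of the conjuncts $R$ or $R'$, in all possible ways. Under $H$, the resulting language has the same value.

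Each of its structures $G_w$ satisfies the hypotheses of the first form. So it either is a model of $H$ or makes some $\mathfrak r$ nonempty. Hence it satisfies the narrow formula $\varphi\vee\bigvee_{\mathfrak r}\exists\bar x.\,\mathfrak r(\bar x)$. Apply Proposition~\ref{prop:main}, and use $H$ to remove the added disjuncts.
\end{proof}

\begin{remark}
Let $p,\bar p\le\id_X$ be complementary in an ekc category. Interpreting a sort by $X$, the corollary shows that $pa\bar p=0$ implies $pa^*\bar p=0$. This is the rule for loops of Hoare logic. In \cite{BDD}, assertions come with complements, and the rule for loops is the only one whose soundness proof invokes uniformity. So that derivation of Hoare logic goes through in ekc categories. Bloom and \'Esik \cite{BEbook} made the analogous observation for Conway theories.
\end{remark}

\subsection{The Limits of Equations}

The complement in the last remark cannot be dropped. In a kc rig category, $ra\le r$ implies $ra^*\le r$ for every $r$, and no choice of equations recovers this rule.

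\begin{proposition}\label{prop:novariety}
There is an ekc category that satisfies all valid inclusions of tapes, but has arrows $r,a$ with $ra\le r$ and $ra^*\not\le r$.
\end{proposition}
\begin{proof}
Take sets as objects and increasing sequences of relations as arrows, with all operations pointwise. Put $R\le S$ if there is $k$ with $R_n\subseteq S_{n+k}$ for all $n$, and identify sequences that lie below each other. All operations are monotone, so they respect this preorder. Valid inclusions hold with $k=0$. Let $a$ be the constant sequence at the successor relation on $\mathbb N$, and let $r\colon1\to\mathbb N$ have $r_n=\{0,\dots,n\}$. Then $ra\le r$, with $k=1$, whereas $(ra^*)_n=\mathbb N$ for all $n$.
\end{proof}

Some restriction on $\ts$ in Theorem~\ref{thm:main} is also unavoidable, as soon as a loop can overwrite two unguarded wires.

\begin{proposition}\label{prop:notre}
The valid inclusions between tapes whose loops have type $AB\to AB$, for two sorts $A$ and $B$, are not recursively enumerable.
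\end{proposition}
\begin{proof}
Take generators $a_1,a_2\colon A\to A$ and $b_1,b_2\colon B\to B$. A regular expression in the tapes $a_i\otimes\id$ and $\id\otimes b_j$ denotes a rational relation between words. An inclusion of two such tapes is valid exactly when the rational relations are included. For the forward direction, interpret $A$ and $B$ as the positions of two words. Inclusion of rational relations is undecidable \cite{FR}, and its complement is recursively enumerable.
\end{proof}

Theorem~\ref{thm:main} eliminates uniformity from every derivation without hypotheses whose conclusion has a narrow right-hand side. We do not know whether some finite set of equations eliminates it from all derivations without hypotheses.

\begin{thebibliography}{99}
\bibitem{BE} S.~L. Bloom and Z.~\'Esik. Equational axioms for regular sets. \emph{Math. Structures Comput. Sci.} 3, 1993.
\bibitem{BEbook} S.~L. Bloom and Z.~\'Esik. \emph{Iteration Theories}. Springer, 1993.
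\bibitem{BDD} F.~Bonchi, A.~Di Giorgio and E.~Di Lavore. A diagrammatic algebra for program logics. arXiv preprint, October 2024.
\bibitem{BDS} F.~Bonchi, A.~Di Giorgio and A.~Santamaria. Deconstructing the calculus of relations with tape diagrams. \emph{Proc. ACM Program. Lang.} 7 (POPL), 2023.
\bibitem{BKR} P.~Bourhis, M.~Kr\"otzsch and S.~Rudolph. Query containment for highly expressive Datalog fragments. arXiv:1406.7801, 2014.
\bibitem{Buchi} J.~R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.} 6, 1960.
\bibitem{CS} V.~E. C\u{a}z\u{a}nescu and G.~\c{S}tef\u{a}nescu. Feedback, iteration and repetition. In \emph{Mathematical Aspects of Natural and Formal Languages}. World Scientific, 1994.
\bibitem{Conway} J.~H. Conway. \emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.
\bibitem{Courcelle} B.~Courcelle. Recursive queries and context-free graph grammars. \emph{Theoret. Comput. Sci.} 78, 1991.
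\bibitem{DP} A.~Doumane and D.~Pous. Completeness for identity-free Kleene lattices. In \emph{CONCUR}, 2018.
\bibitem{Esik} Z.~\'Esik. Equational axioms associated with finite automata for fixed point operations in cartesian categories. arXiv:1501.02190, 2015.
\bibitem{EB} Z.~\'Esik and L.~Bern\'atsky. Equational properties of Kleene algebras of relations with conversion. \emph{Theoret. Comput. Sci.} 137, 1995.
\bibitem{FR} P.~C. Fischer and A.~L. Rosenberg. Multitape one-way nonwriting automata. \emph{J. Comput. System Sci.} 2, 1968.
\bibitem{FS} P.~Freyd and A.~Scedrov. \emph{Categories, Allegories}. North-Holland, 1990.
\bibitem{Kozen} D.~Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. \emph{Inform. and Comput.} 110, 1994.
\bibitem{Krob} D.~Krob. Complete systems of $\mathcal B$-rational identities. \emph{Theoret. Comput. Sci.} 89, 1991.
\bibitem{Nakamura} Y.~Nakamura. Derivatives on graphs for the positive calculus of relations with transitive closure. \emph{Log. Methods Comput. Sci.} 21(4), 2025.
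\bibitem{NT} K.~C. Ng and A.~Tarski. Relation algebras with transitive closure. \emph{Notices Amer. Math. Soc.} 24, 1977.
\bibitem{PZ} R.~Piedeleu and F.~Zanasi. A finite axiomatisation of finite-state automata using string diagrams. \emph{Log. Methods Comput. Sci.} 19(1), 2023.
\bibitem{Pous} D.~Pous. On the positive calculus of relations with transitive closure. In \emph{STACS}, 2018.
\bibitem{Pratt} V.~Pratt. Action logic and pure induction. In \emph{JELIA}, 1990.
\bibitem{Redko} V.~N. Redko. On defining relations for the algebra of regular events. \emph{Ukrain. Mat. Zh.} 16, 1964.
\bibitem{Shep} J.~C. Shepherdson. The reduction of two-way automata to one-way automata. \emph{IBM J. Res. Develop.} 3, 1959.
\bibitem{Simon} I.~Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72, 1990.
\bibitem{TG} A.~Tarski and S.~Givant. \emph{A Formalization of Set Theory without Variables}. Amer. Math. Soc., 1987.
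\end{thebibliography}

\appendix

\section{Appendix to Section~\ref{sec:tapes}}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
It is shown in \cite{BDD} that $\Rel$ is a kc rig category, and that the star of any kc rig category satisfies \eqref{eq:conway}, (E1), (E3) and the rules
\begin{equation}\label{eq:unif}
xf\le gx\ \Rightarrow\ xf^*\le g^*x,\qquad\qquad fx\le xg\ \Rightarrow\ f^*x\le xg^* .
\end{equation}
We check the remaining laws.

\medskip
\textsc{Equation} (E2). From $(\id\otimes a)(\id\otimes a^*)\le\id\otimes a^*$, the second rule gives $(\id\otimes a)^*\le\id\otimes a^*$. Conversely, let $m=(\id_Y\otimes a)^*\colon YX\to YX$, and let $\tilde m\colon YYX\to X$ arise from $m$ by bending its output $Y$. The inclusion $m(\id\otimes a)\le m$ says that $\tilde ma\le\tilde m$. So $\tilde ma^*\le\tilde m$, that is, $m(\id\otimes a^*)\le m$. Conclude by $\id\le m$.

\medskip
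\textsc{Equation} (E4). Let $u=\ran(ba^*)$ and $u'=\dom(a^*d)$, so that $v=uu'$. Star-free reasoning from $\id\le a^*$, $a^*a\le a^*$ and $aa^*\le a^*$ gives
\[
b=bu,\qquad d=u'd,\qquad ua\le(ua)u,\qquad (au)u'\le u'(av).
\]
By \eqref{eq:unif}, $ua^*\le(ua)^*u=u(au)^*$ and $(au)^*u'\le u'(av)^*$. Hence
\[
ba^*d=bua^*u'd\le bu(au)^*u'd\le bv(av)^*d .
\]

\medskip
\textsc{Equation} (E5). Define $z\colon Y\to1$ by
\[
z(y)\ =\ \theta^+(y,y)\ \vee\ \exists y_0,y_2.\ (g\sqcap h\sqcap h^\dagger)(y_0,y)\wedge g(y,y_2)\wedge\theta^*(y_2,y_0).
\]
We claim that $z\le gz$ and $z\le hz$. The first disjunct yields $y_1$ with $\theta(y,y_1)$ and $\theta^*(y_1,y)$, and hence $\theta^+(y_1,y_1)$. For the first summand of $\theta$, the required $g$-successor and $h$-successor of $y$ are $y_1$ and $y$. For the second summand, both are $y_1$. For the third, both are the middle point, which satisfies the second disjunct. The second disjunct yields $\theta^+(y_0,y_0)$ and $\theta^+(y_2,y_2)$, and the successors are $y_2$ and $y_0$.

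Put $x=\id_X\otimes z$. By the claim, $x(a+b)\le(a\otimes g+b\otimes h)x$. So \eqref{eq:unif} gives
\[
(a+b)^*\otimes z\ \le\ (a\otimes g+b\otimes h)^*;(\id_X\otimes z).
\]
Compose on the right with $\id_X\otimes\top$, where $\top\colon1\to Y$, and use $\cyc(g,h)\le z;\top\le\top$.
\end{proof}

\end{document}
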